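\documentclass[prl,reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{bm}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\dist}{\mathcal{W}}

\begin{document}

\title{Score-Based Langevin Models with Memory and Optimal Guarantees on Path Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Score-based Langevin models preserve the steady-state density of a time series, but existing constructions give no general control of its statistics at finite lags. We show that a single stationary score provides this control once each resolved variable is augmented with $n$ exponential moving averages. For every stationary signal of finite variance, with no Markov or mixing assumption, we construct an ergodic Langevin model that reproduces exactly the invariant measure and $n$ windowed Green--Kubo integrals, up to a known and arbitrarily weak Gaussian smoothing. The same model approximates the law of entire trajectories. If mean-square increments are $O(|\tau|^\alpha)$ with $0<\alpha\le2$, the Wasserstein error on path space is $O(n^{-\alpha/2})$ and the error of the correlation function is $O(n^{-\alpha})$. Both rates are optimal among all methods that use the joint stationary law of the signal and any $n$ linear filters. The mobility is given in closed form, and it can also be obtained from a linear least-squares problem that involves only equal-time averages. The residual of that problem bounds the additional path error, so a learned model can be certified without being integrated.
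\end{abstract}

\maketitle

\textit{Introduction.---}A reduced stochastic model replaces a complex system by an equation for a few observed variables $\vec x(t)\in\mathbb R^D$. Its value depends on which statistics of the observations it inherits. The invariant measure fixes single-time averages, integrals of correlation functions fix transport coefficients, and questions about persistence or sequences of events involve the joint law at many times.

The obstacle to reproducing all of these is memory. The eliminated variables retain information about the past, so the observed process is generally not Markovian~\cite{Zwanzig,Mori}. A diffusion in $\vec x$ alone then has an error that no choice of coefficients can remove.

Several lines of work bear on this problem. Giorgini~\cite{G1} wrote the drift as a constant mobility times the score of the steady-state density, which enforces that density and the slope of the correlation matrix at zero lag. A sequel~\cite{G2} fits a state-dependent mobility to finite-lag correlations. It proves exact recovery when the observed conditional evolution is a linear semigroup on a library of observables, and otherwise tests the fit by simulation. Memory has been represented by auxiliary variables~\cite{Ceriotti,Kondrashov,Lei} and by learned features of the history~\cite{She,Ge}. Closest to our setting, Yang and He~\cite{Yang} condition a generative flow map on a bank of exponential filters, whose adequacy they assess from prediction errors and generated trajectories. In probability theory, mimicking theorems match the single-time law of a process together with running functionals of its past~\cite{Gyongy,Brunick}.

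To our knowledge, none of these results bounds the error in the multi-time law of a general stationary signal, or determines how many memory variables a given accuracy requires.

Here we answer both questions. The idea is to turn dynamical constraints into static ones. The equal-time law of a signal and its moving averages contains information about the past. A model that preserves this law, and in which the auxiliary variables really are moving averages of its own output, must therefore have nearly the correct history. The first requirement is built into the score-based drift. The second is a linear equation for the mobility, and we show that it can always be solved.

We assume only that $\vec x(t)$ is measurable, strictly stationary, centered, and mean-square continuous, with finite variance. It may be non-Gaussian, deterministic, or a partial observation of a larger system. All statements concern population averages.

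Two ingredients are borrowed. Our filter bank is the time-invariant Legendre memory of Gu \textit{et al.}~\cite{HiPPO,HTTYH}, who established its orthogonality. The fact that the covariance of a filter bank imposes interpolation conditions on a spectrum underlies the estimators of Byrnes, Georgiou, and Lindquist~\cite{BGL} and the uncertainty bounds of Karlsson and Georgiou~\cite{KG}. What we add is the nonlinear Langevin realization, the bounds on its path law and correlations, and their optimality.

\textit{Method.---}Fix a rate $\gamma>0$, whose inverse is the time horizon of interest, and an integer $n\ge1$. The memory $\vec m(t)\in\mathbb R^{nD}$ is the stationary solution of
\begin{equation}
\dot{\vec m}=\gamma(\bm B\vec x-\bm A\vec m)\equiv\bm L\vec X,
\qquad \vec X=(\vec x,\vec m).
\label{eq:filter}
\end{equation}
On each component of $\vec x$ the matrices act with entries
\begin{equation}
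B_k=\sqrt{2k-1},\qquad
A_{jk}=\begin{cases}B_jB_k,&j>k,\\ k,&j=k,\\ 0,&j<k,\end{cases}
\label{eq:AB}
\end{equation}
for $1\le j,k\le n$. Up to a change of basis, $\vec m$ consists of the exponential moving averages of $\vec x$ with rates $\gamma,2\gamma,\dots,n\gamma$.

Let $\bm C(\tau)=\langle\vec x(\tau)\vec x(0)^T\rangle$. The part of the history that the memory misses is measured by the \emph{defect}
\begin{equation}
\begin{aligned}
\varepsilon_n^2&\equiv\big\langle|\vec x-\bm B^T\vec m|^2\big\rangle\\
&=\tr\Big[\bm C(0)-n\gamma\int_0^\infty e^{-n\gamma\tau}\bm C(\tau)\,d\tau\Big],
\end{aligned}
\label{eq:defect}
\end{equation}
where the second line is derived in Sec.~I of the Appendix. The defect is known before any model is built, and it always tends to zero as $n\to\infty$. If
\begin{equation}
\avg{|\vec x(\tau)-\vec x(0)|^2}\le2\Lambda|\tau|^\alpha,\qquad 0<\alpha\le2,
\label{eq:class}
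\end{equation}
then
\begin{equation}
\varepsilon_n^2\le\Gamma(1+\alpha)\,\Lambda\,(n\gamma)^{-\alpha}.
\label{eq:rate}
\end{equation}
Diffusive signals have $\alpha=1$ and differentiable signals have $\alpha=2$.

As in Ref.~\cite{G1}, we work with a Gaussian smoothing of the data at a level $\sigma>0$. We set $\vec y=\vec x+\sigma\vec\eta$, where $\vec\eta$ is an independent Ornstein--Uhlenbeck process with correlation matrix $e^{-\gamma|\tau|}\bm I$. Let $\vec z$ be the memory of $\vec y$, and let $\vec Y=(\vec y,\vec z)$. Then $\vec Y-\vec X$ is Gaussian with a known positive definite covariance $\bm K$. Hence $\vec Y$ has a smooth positive density $p$, whose score $\vec s=\vec\nabla\ln p$ is the target of denoising score matching~\cite{Vincent} with noise covariance $\bm K$. The smoothed signal has correlation matrix $\bm C_\sigma(\tau)=\bm C(\tau)+\sigma^2e^{-\gamma|\tau|}\bm I$ and squared defect $\varepsilon_{n,\sigma}^2=\varepsilon_n^2+D\sigma^2/(n+1)$.

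On the augmented space we use the density-preserving It\^o equation~\cite{Ma,G1}
\begin{equation}
\dot{\vec Y}=\bm M\vec s+\vec\nabla\cdot\bm M+\sqrt2\,\bm\Sigma\vec\xi(t),
\label{eq:model}
\end{equation}
with white noise $\vec\xi$, $(\vec\nabla\cdot\bm M)_i=\sum_j\partial_jM_{ij}$, and
\begin{equation}
\bm M=\begin{pmatrix}\bm\Phi&-\bm U^T\\ \bm U&\bm R+\kappa\bm I\end{pmatrix},
\qquad
\bm\Sigma\bm\Sigma^T=\begin{pmatrix}\bm\Phi_S&0\\0&\kappa\bm I\end{pmatrix}.
\label{eq:mobility}
\end{equation}
Here $\bm\Phi$ is any constant matrix whose symmetric part $\bm\Phi_S$ is positive definite. The choice made in Ref.~\cite{G1} is $\bm\Phi=-\dot{\bm C}(0^+)$. The new unknowns are the fields $\bm U(\vec Y)$ and $\bm R(\vec Y)=-\bm R(\vec Y)^T$, and $\kappa\ge0$ is a constant. We write $(\vec y_*,\vec z_*)$ for the stationary process generated by a model, and $\bm C_*$ for the correlation matrix of $\vec y_*$.

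We choose the mobility so that $\vec z_*$ obeys the filter equation. For a model with stationary law $q$, memory drift $\vec b_z$, and memory diffusion block $\bm D_{zz}$, the failure to do so is measured by
\begin{equation}
\delta^2=\frac1{\gamma^2}\big\langle|\vec b_z-\bm L\vec Y|^2\big\rangle_q+\frac2\gamma\avg{\tr\bm D_{zz}}_q .
\label{eq:loss}
\end{equation}
For Eq.~\eqref{eq:model} we have $q=p$, $\bm D_{zz}=\kappa\bm I$, and
\begin{equation}
\vec b_z=\bm U\vec s_y+(\bm R+\kappa\bm I)\vec s_z+\vec\nabla_y\!\cdot\bm U+\vec\nabla_z\!\cdot\bm R .
\end{equation}
At fixed $\kappa$, minimizing $\delta^2$ is thus a linear least-squares problem for $(\bm U,\bm R)$. It requires neither a transition density nor a time derivative of the data.

We compare two stationary processes through the Wasserstein distance between the laws of their histories,
\begin{equation}
\dist(\vec x,\vec y_*)^2=\inf\avg{\int_0^\infty\!\gamma e^{-\gamma s}|\vec x(-s)-\vec y_*(-s)|^2ds},
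\label{eq:W}
\end{equation}
where the infimum runs over all couplings. This distance controls all multi-time statistics on the scale $1/\gamma$. For any $r$ times in a window of length $T$, the quadratic Wasserstein distance $W_2$ between the two $r$-time laws is at most $(re^{\gamma T})^{1/2}\dist$ (Sec.~II).

\textit{Results.---}The first result converts static errors into a bound on the path error. It is not restricted to the form~\eqref{eq:mobility}, and it allows for an imperfectly learned density.

\emph{Result 1 (error certificate).} Let $(\vec y_*,\vec z_*)$ be a stationary solution of any It\^o equation on $\mathbb R^{(n+1)D}$ whose single-time law $q$ has finite second moments. Let $\varepsilon_q^2=\langle|\vec y-\bm B^T\vec z|^2\rangle_q$. Then
\begin{equation}
\dist(\vec x,\vec y_*)\le\varepsilon_n+\varepsilon_q+W_2(\vec m,\vec z_*)+(1+\sqrt2)\,\delta ,
\label{eq:certificate}
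\end{equation}
where $W_2(\vec m,\vec z_*)$ compares single-time laws. In particular, if $q=p$,
\begin{equation}
\dist(\vec x,\vec y_*)\le2\varepsilon_n+2\sigma\sqrt D+(1+\sqrt2)\,\delta .
\label{eq:certificate_p}
\end{equation}

The proof is in Sec.~II. No Lipschitz constant or mixing time appears, and the numerical constants do not depend on $n$ or $D$. The mechanism is that the first line of Eq.~\eqref{eq:defect} is an equal-time average. A model with the correct steady state and the correct filter equation therefore has the same defect as the smoothed data, and cannot place extra variance in the unresolved part of its history.

The second result shows that $\delta$ can be made to vanish.

\emph{Result 2 (construction).} For every signal, every $n$, $\gamma$, $\sigma$, and $\bm\Phi$ as above, take $\kappa=0$ and the explicit smooth fields $\bm U,\bm R$ of Eqs.~\eqref{eq:U} and~\eqref{eq:R}. Then Eq.~\eqref{eq:model} has an ergodic stationary solution with law $p$ and $\delta=0$. It has the following properties.

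(a) The law of $\vec y_*(t)$ is the steady-state law of $\vec x$ convolved with $\mathcal N(0,\sigma^2\bm I)$.

(b) For every square-integrable observable $f$ and $k=1,\dots,n$,
\begin{multline}
\int_0^\infty e^{-k\gamma\tau}\avg{f(\vec y_*(\tau))\,\vec y_*(0)}d\tau\\
=\int_0^\infty e^{-k\gamma\tau}\avg{f(\vec y(\tau))\,\vec y(0)}d\tau .
\label{eq:GK}
\end{multline}

(c) The path law satisfies $\dist(\vec x,\vec y_*)\le2\varepsilon_n+2\sigma\sqrt D$.

(d) At every lag $\tau\ge0$, in operator norm,
\begin{equation}
\|\bm C_*(\tau)-\bm C_\sigma(\tau)\|\le37\,e^{\gamma\tau}\Big(\varepsilon_{n,\sigma}^2+\frac{\langle|\vec y|^2\rangle}{n^2}\Big).
\label{eq:corr}
\end{equation}

(e) If the drift is square integrable, which is the case for every bounded signal, then $\dot{\bm C}_*(0^+)=-\bm\Phi$.

Moreover, $\delta$ can be made arbitrarily small with $\kappa>0$ and smooth compactly supported $\bm U,\bm R$. Every such model is ergodic and satisfies (a), Eq.~\eqref{eq:certificate_p}, and $\dot{\bm C}_*(0^+)=-\bm\Phi$, whether or not the signal is bounded.

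The proofs are in Secs.~III and~IV. Properties (a) and (e) are the two guarantees of Ref.~\cite{G1}, while (b)--(d) are additional. Equation~\eqref{eq:GK} fixes Green--Kubo integrals with $n$ exponential windows, for linear and nonlinear observables alike. Since $\sigma$ can be arbitrarily small, Eq.~\eqref{eq:rate} gives a path error $O(n^{-\alpha/2})$ and a correlation error $O(n^{-\alpha})$.

One might hope to do better with other filters, for example with logarithmically spaced rates or with rates adapted to $\alpha$. The third result excludes this in the worst case.

\emph{Result 3 (optimality).} Let $D=1$ and $\tau>0$, and replace Eq.~\eqref{eq:filter} by any stable real linear filter with $n$ states. Set
\begin{equation}
V=2^{\alpha-1}\Lambda\Big(\frac{\tau}{\pi(n+2)}\Big)^{\alpha}.
\label{eq:V}
\end{equation}
There are two stationary Gaussian signals $x_\pm$ of variance $V$ that satisfy Eq.~\eqref{eq:class}, have the same joint law of $(x,\vec m)$, and have the same zero-lag slope of the correlation matrix of $(x,\vec m)$, but for which $C_\pm(\tau)=\pm V$. If $\tau=1/\gamma$, then also $\dist(x_+,x_-)>\sqrt V$.

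The proof is in Sec.~V. A method that uses only this joint law and slope returns the same model for both signals. Its correlation error at lag $\tau$ is therefore at least $V$ for one of them, and for $\tau=1/\gamma$ its path error is at least $\sqrt V/2$ for one of them. Our construction uses only the joint law and $\bm\Phi$, so it belongs to this class. As $\sigma\to0$, its path bound is within a factor $4\pi(1+2/n)$ of the lower bound, simultaneously for all $\alpha$.

As an illustration, consider any scalar signal with $C(\tau)=e^{-a|\tau|}\cos\Omega\tau$, such as one coordinate of a noisy rotation. A one-dimensional model of the type used in Refs.~\cite{G1,G2} is reversible for every mobility, so its correlation function is nonnegative. Its error at $\tau=\pi/\Omega$ is then at least $e^{-\pi a/\Omega}$, which approaches the whole variance for weak damping. With memory, Eq.~\eqref{eq:defect} gives
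\begin{equation}
\varepsilon_n^2=\frac{a(a+n\gamma)+\Omega^2}{(a+n\gamma)^2+\Omega^2},
\end{equation}
and the error at that lag is $O(1/n)$ for $\sigma^2\le1/n$, whatever the invariant measure of the signal.

\textit{Conclusions.---}The stationary score of a memory-augmented state is enough to determine the multi-time statistics of a stationary signal, to an accuracy that can be read off its correlation function. The resulting Langevin model keeps the guarantees of the constant-mobility closure, satisfies $n$ further families of dynamical constraints exactly, and converges in path law at the best rate available from $n$ linear filters. Finite-lag joint laws and higher-order multi-time observables, which Ref.~\cite{G1} left unconstrained, are controlled by the same bound.

The results have limits. The bounds grow with the lag beyond $1/\gamma$, and Eq.~\eqref{eq:V} shows that some growth is unavoidable. The score must be learned in $(n+1)D$ dimensions, and we have not estimated how much data this takes. The closed-form mobility can be large where $p$ is small, so the least-squares version is the more natural one to implement. We report no numerical tests. Finally, Result~3 concerns linear filters, and it leaves open what can be gained from nonlinear features of the history.

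\clearpage
\onecolumngrid
\begin{center}{\Large\bfseries Appendix}\end{center}
\setcounter{secnumdepth}{3}
\setcounter{section}{0}
\renewcommand{\thesection}{\Roman{section}}

We write $\mathcal H=L^2([0,\infty),\gamma e^{-\gamma s}ds;\mathbb R^D)$ for the space of histories. The history of a signal $\vec x$ is $\vec h(s)=\vec x(-s)$. For a random vector $\vec a$ we set $\|\vec a\|_2=\langle|\vec a|^2\rangle^{1/2}$.

\section{Identities for the Memory Variables}

The filter acts separately on each component, so we take $D=1$ in the algebra below and sum over components where needed. All identities follow from
\begin{equation}
\bm A+\bm A^T=\bm I+\bm B\bm B^T,
\label{eq:lossless}
\end{equation}
which is immediate from Eq.~\eqref{eq:AB}.

\subsection{The Memory Is an Orthogonal Projection of the History}

We include a short proof of this known fact~\cite{HTTYH}. The stationary solution of Eq.~\eqref{eq:filter} is
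\begin{equation}
\vec m(t)=\int_0^\infty\gamma e^{-\gamma s}\,\vec\ell(s)\,x(t-s)\,ds,
\qquad \vec\ell(s)=e^{-\gamma(\bm A-\bm I)s}\bm B .
\end{equation}
The eigenvalues of $\bm A$ are $1,\dots,n$. The Gram matrix $\bm G=\int_0^\infty\gamma e^{-\gamma s}\vec\ell\,\vec\ell^{\,T}ds$ is therefore the unique solution of
\begin{equation}
(\bm A-\tfrac12\bm I)\bm G+\bm G(\bm A-\tfrac12\bm I)^T=\bm B\bm B^T .
\end{equation}
By Eq.~\eqref{eq:lossless}, $\bm G=\bm I$. The functions $\ell_k$ are thus orthonormal in $\mathcal H$. They are linear combinations of $1,e^{-\gamma s},\dots,e^{-(n-1)\gamma s}$, so they span the same space as these $n$ exponentials. If $\Pi$ is the orthogonal projection on that space, then $\vec m(0)$ is the coefficient vector of $\Pi\vec h$. It is also an invertible linear function of the averages $\int_0^\infty e^{-k\gamma s}\vec x(-s)\,ds$, $k=1,\dots,n$.

\subsection{Equivalent Expressions for the Defect}

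Equations~\eqref{eq:filter} and~\eqref{eq:lossless} give
\begin{equation}
\frac{d}{dt}|\vec m|^2=\gamma\big(|\vec x|^2-|\vec m|^2-|\vec x-\bm B^T\vec m|^2\big).
\end{equation}
The right-hand side is integrable, and its mean vanishes by stationarity. Since $\langle\|\vec h\|_{\mathcal H}^2\rangle=\langle|\vec x|^2\rangle$, Pythagoras' theorem yields
\begin{equation}
\varepsilon_n^2=\avg{|\vec x|^2}-\avg{|\vec m|^2}=\avg{\|(1-\Pi)\vec h\|_{\mathcal H}^2}.
\label{eq:tail}
\end{equation}

Next, write $\tr\bm C(\tau)=\int e^{i\omega\tau}S(d\omega)$ and $\nu=\omega/\gamma$. The transfer function from $x$ to $x-\bm B^T\vec m$ is
\begin{equation}
1-\bm B^T(\bm A+i\nu)^{-1}\bm B
=\frac{\det(\bm A-\bm B\bm B^T+i\nu)}{\det(\bm A+i\nu)}
=\prod_{k=1}^n\frac{1-k+i\nu}{k+i\nu},
\end{equation}
because $\bm A-\bm B\bm B^T=\bm I-\bm A^T$ is triangular. Its squared modulus telescopes to $\nu^2/(\nu^2+n^2)$, a case of the classical M\"untz distance formula~\cite{DL}. Hence
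\begin{equation}
\varepsilon_n^2=\int\frac{\nu^2}{\nu^2+n^2}\,S(d\omega)
=\frac12\int_0^\infty n\gamma\,e^{-n\gamma\tau}\avg{|\vec x(\tau)-\vec x(0)|^2}d\tau .
\label{eq:spectral}
\end{equation}
This proves Eqs.~\eqref{eq:defect} and~\eqref{eq:rate}, and $\varepsilon_n\to0$ by dominated convergence. Applied to $\vec y=\vec x+\sigma\vec\eta$, it gives $\varepsilon_{n,\sigma}^2=\varepsilon_n^2+D\sigma^2/(n+1)$.

\subsection{The Smoothing Noise}

The vector $\vec Y-\vec X$ consists of $\sigma\vec\eta$ and its memory. A linear combination of its entries has the form $a\eta(0)+\int_0^\infty k(s)\eta(-s)\,ds$, with $k=\gamma e^{-\gamma s}\sum_jc_j\ell_j$. The spectral density of $\eta$ is positive, so the variance vanishes only if $a+\hat k(\omega)=0$ for all $\omega$. Letting $\omega\to\infty$ gives $a=0$. Then $k=0$, and all $c_j$ vanish. Thus $\bm K$ is positive definite, and
\begin{equation}
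p(\vec Y)=\big\langle\varphi(\vec Y-\vec X)\big\rangle,
\end{equation}
where $\varphi$ is the density of $\mathcal N(0,\bm K)$ and the average is over $\vec X$. The score equals $-\bm K^{-1}\mathbb E[\vec Y-\vec X\mid\vec Y]$, so it belongs to $L^2(p)$.

Split $\bm L\bm K=(\bm H_y,\bm H_z)$ according to the coordinates $(\vec y,\vec z)$. If $\vec\zeta$ is the memory of $\sigma\vec\eta$, then $\bm H_z=\langle\dot{\vec\zeta}\,\vec\zeta^{\,T}\rangle$. This matrix is antisymmetric because $\langle\vec\zeta\,\vec\zeta^{\,T}\rangle$ is constant in time.

\section{Derivation of the Error Certificate}

\subsection{Error in the Memory}

We may assume $\delta<\infty$. Let $\vec m_*$ be the exact memory of the model output, obtained by feeding $\vec y_*$ into Eq.~\eqref{eq:filter}. The difference $\vec e=\vec z_*-\vec m_*$ is stationary and square integrable. With $\vec\rho=\vec b_z-\bm L\vec Y$ evaluated along the model trajectory, it has drift $-\gamma\bm A\vec e+\vec\rho$ and diffusion tensor $\bm D_{zz}$. By It\^o's formula and Eq.~\eqref{eq:lossless},
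\begin{equation}
d|\vec e|^2=\Big[-\gamma|\vec e|^2-\gamma|\bm B^T\vec e|^2+2\,\vec e\cdot\vec\rho+2\tr\bm D_{zz}\Big]dt+dN,
\end{equation}
where $N$ is a local martingale and the bracket is integrable. Localizing and applying Fatou's lemma shows that $\langle|\vec e(t)|^2\rangle-\langle|\vec e(0)|^2\rangle$ is at most $t$ times the mean of the bracket. By stationarity, that mean is nonnegative. The Cauchy--Schwarz inequality then gives
\begin{equation}
\big(\|\vec e\|_2-\|\vec\rho\|_2/\gamma\big)^2+\|\bm B^T\vec e\|_2^2\le\delta^2 .
\end{equation}
Since $\|\vec\rho\|_2/\gamma\le\delta$, we conclude that
\begin{equation}
\|\vec e\|_2+\|\bm B^T\vec e\|_2\le(1+\sqrt2)\,\delta .
\label{eq:e}
\end{equation}

\subsection{Coupling of the Histories}

Let $\vec h_*$ be the history of $\vec y_*$. This process has continuous paths and is stationary with finite variance, so it is mean-square continuous and Eq.~\eqref{eq:tail} applies to it:
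\begin{equation}
\avg{\|(1-\Pi)\vec h_*\|_{\mathcal H}^2}^{1/2}=\|\vec y_*-\bm B^T\vec m_*\|_2\le\varepsilon_q+\|\bm B^T\vec e\|_2 .
\label{eq:modeltail}
\end{equation}
Couple $\vec m(0)$ and $\vec z_*(0)$ optimally for $W_2$, and draw $\vec h$ and $\vec h_*$ from their conditional laws given these two vectors. The coefficient vectors of $\Pi\vec h$ and $\Pi\vec h_*$ are $\vec m(0)$ and $\vec z_*(0)-\vec e(0)$. Therefore
\begin{equation}
\|\vec h-\vec h_*\|_{\mathcal H}\le\|(1-\Pi)\vec h\|_{\mathcal H}+|\vec m(0)-\vec z_*(0)|+|\vec e(0)|+\|(1-\Pi)\vec h_*\|_{\mathcal H}.
\end{equation}
Taking root mean squares and using Eqs.~\eqref{eq:tail}, \eqref{eq:e}, and~\eqref{eq:modeltail} proves Eq.~\eqref{eq:certificate}.

If $q=p$, then $\varepsilon_q=\varepsilon_{n,\sigma}\le\varepsilon_n+\sigma\sqrt D$. Also $W_2(\vec m,\vec z_*)\le\|\vec\zeta\|_2\le\sigma\sqrt D$, by Eq.~\eqref{eq:tail} applied to $\sigma\vec\eta$. This gives Eq.~\eqref{eq:certificate_p}.

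\subsection{Multi-Time Laws}

Take $t_1,\dots,t_r\in[0,T]$ and any coupling of the histories. By stationarity, for almost every $s\ge0$ the tuples $(\vec h(s+t_j))_j$ and $(\vec h_*(s+t_j))_j$ form a coupling of the same two $r$-time laws. Averaging its cost over $s$ gives
\begin{equation}
W_2^2\le\sum_{j=1}^r\int_0^\infty\gamma e^{-\gamma s}\avg{|\vec h-\vec h_*|^2(s+t_j)}ds\le re^{\gamma T}\avg{\|\vec h-\vec h_*\|_{\mathcal H}^2},
\end{equation}
which is the bound stated after Eq.~\eqref{eq:W}.

\section{Construction of the Mobility}

\subsection{Stationary Solutions and the Short-Lag Constraint}

Suppose that $\bm U$ and $\bm R$ are smooth, and that $p\bm U$, $p\bm R$, and their first derivatives are integrable. The drift of Eq.~\eqref{eq:model} is $\vec b=p^{-1}\vec\nabla\cdot(p\bm M)$, which is smooth and lies in $L^1(p)$. The antisymmetric part of $\bm M$ drops out of $\sum_{ij}\partial_i\partial_j(pM_{ij})$, so $p$ solves the stationary Fokker--Planck equation.

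We use the superposition principle~\cite[Theorem 2.5]{Trevisan}. It states that a narrowly continuous family of probability measures that solves a Fokker--Planck equation, with drift and diffusion tensor integrable against it in space and time, is the family of marginals of a solution of the corresponding martingale problem. Here the drift is locally Lipschitz and the noise is constant, so solutions are pathwise unique up to explosion. It follows that the solution started from $p$ does not explode and has law $p$ at all times. It is a stationary Markov process, which we extend to negative times. Property (a) follows by taking the $\vec y$-marginal of $p$.

If $\vec b\in L^2(p)$, then
\begin{equation}
\bm C_*(\tau)-\bm C_*(0)=\int_0^\tau\avg{\vec b_y(\vec y_*(t),\vec z_*(t))\,\vec y_*(0)^T}dt .
\end{equation}
The drift along the trajectory is almost surely continuous in $t$ and has constant $L^2$ norm, so it is continuous in $L^2$. Hence
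\begin{equation}
\dot{\bm C}_*(0^+)=\int\big[\bm\Phi\vec\nabla_yp-\vec\nabla_z\!\cdot(p\bm U^T)\big]\,\vec y^{\,T}d\vec Y=-\bm\Phi .
\label{eq:slope}
\end{equation}
To justify the integration by parts, insert a cutoff $\chi(\vec Y/\varrho)$. The product of $|\vec y|$ with the gradient of this cutoff is bounded and is supported where $|\vec Y|$ is of order $\varrho$. Since $p$ and $p\bm U$ are integrable, the extra terms vanish as $\varrho\to\infty$.

\subsection{An Explicit Solution of the Filter Constraint}

Let $\vec v=\bm L\vec X=\dot{\vec m}$. In this subsection $(\vec y,\vec z)$ is a fixed point of the augmented space, and averages are over the data $\vec X=(\vec x,\vec m)$. Define
\begin{align}
\bm U&=-\bm H_y-\frac1p\int_0^1\avg{\vec v\,\vec x^{\,T}\varphi(\vec y-r\vec x,\vec z-\vec m)}dr,
\label{eq:U}\\
\bm R&=-\bm H_z+\frac1p\int_0^1r\avg{(\vec m\,\vec v^{\,T}-\vec v\,\vec m^{\,T})\,\varphi(\vec y,\vec z-r\vec m)}dr .
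\label{eq:R}
\end{align}
These formulas apply the homotopy of the Poincar\'e lemma, first in $\vec x$ and then in $\vec m$. The order matters, because it avoids any time derivative of $\vec x$.

The field $\bm R$ is antisymmetric. Every derivative of $\varphi$ is bounded and integrable, and $\vec X$ has finite second moments, so the hypotheses of the previous subsection hold. It remains to show that $\vec b_z=\bm L\vec Y$, that is,
\begin{equation}
\vec\nabla_y\!\cdot(p\bm U)+\vec\nabla_z\!\cdot(p\bm R)=p\,\bm L\vec Y .
\label{eq:constraint}
\end{equation}

Write $\bm L\vec Y=\vec v+\bm L(\vec Y-\vec X)$ and use $\vec w\,\varphi(\vec w)=-\bm K\vec\nabla\varphi(\vec w)$. This gives
\begin{equation}
p\,\bm L\vec Y=\avg{\vec v\,\varphi(\vec y-\vec x,\vec z-\vec m)}-\bm H_y\vec\nabla_yp-\bm H_z\vec\nabla_zp .
\label{eq:step1}
\end{equation}
The constant parts of $\bm U$ and $\bm R$ produce the last two terms.

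For the integral part of $\bm U$, note that $-\vec x\cdot\vec\nabla_y\varphi(\vec y-r\vec x,\vec z-\vec m)$ is the $r$-derivative of $\varphi(\vec y-r\vec x,\vec z-\vec m)$. Its contribution to the left-hand side of Eq.~\eqref{eq:constraint} is therefore
\begin{equation}
\avg{\vec v\,\varphi(\vec y-\vec x,\vec z-\vec m)}-\avg{\vec v\,\varphi(\vec y,\vec z-\vec m)}.
\label{eq:step2}
\end{equation}

For the integral part of $\bm R$, abbreviate $\varphi_r=\varphi(\vec y,\vec z-r\vec m)$. Stationarity of the data gives
\begin{equation}
0=\frac d{dt}\avg{m_i\varphi_r}=\avg{v_i\varphi_r}-r\avg{m_i\,\vec v\cdot\vec\nabla_z\varphi_r}.
\end{equation}
The $i$th component of its contribution is then
\begin{equation}
\int_0^1r\avg{m_i\,\vec v\cdot\vec\nabla_z\varphi_r-v_i\,\vec m\cdot\vec\nabla_z\varphi_r}dr
=\int_0^1\frac d{dr}\avg{r\,v_i\varphi_r}dr
=\avg{v_i\,\varphi(\vec y,\vec z-\vec m)}.
\end{equation}
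This cancels the second term of Eq.~\eqref{eq:step2}. Comparison with Eq.~\eqref{eq:step1} proves Eq.~\eqref{eq:constraint}, so $\delta=0$ when $\kappa=0$.

Property (c) now follows from Eq.~\eqref{eq:certificate_p}. By Eq.~\eqref{eq:e}, $\vec z_*$ is exactly the memory of $\vec y_*$. Since $(\vec y_*,\vec z_*)$ and $(\vec y,\vec z)$ have the same single-time law, $\langle f(\vec y_*)\vec z_*\rangle=\langle f(\vec y)\vec z\rangle$. Expressing the memories through the $n$ exponential moving averages gives property (b).

If $\vec x$ is bounded, so are $\vec m$ and $\vec v$. For some constant $c$, we then have $p\ge e^{-c(1+|\vec Y|)}\varphi(\vec Y)$, while $p\bm M$ and its first derivatives are at most $e^{c(1+|\vec Y|)}\varphi(\vec Y)$. The drift grows at most exponentially and $p$ has Gaussian tails. Hence $\vec b\in L^2(p)$, and Eq.~\eqref{eq:slope} gives property (e).

\subsection{Ergodicity}

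Compare the model just constructed with the linear equation that has the same noise and the same filter equation, but drift $-\gamma\vec y$ in the first block. The argument given for $\bm K$ in Sec.~I shows that this stable linear system has a positive definite stationary covariance. It is therefore controllable, and its transition laws are nondegenerate Gaussians.

The two drifts differ by a smooth function, and only in the block where the noise is nondegenerate. By Girsanov's theorem, the two path laws are equivalent up to the exit time from any ball. For $p$-almost every starting point neither process explodes, so the laws are equivalent on every finite time interval. The transition laws of the model from these points are thus equivalent to Lebesgue measure. Every invariant set then has $p$-measure $0$ or $1$, which is ergodicity.

For $\kappa>0$ the noise is nondegenerate in all directions, and the same argument applies with Brownian motion as the reference process.

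\subsection{Consistency of the Least-Squares Problem}

Let $\mathcal V\subset L^2(p;\mathbb R^{nD})$ be the space of fields $p^{-1}[\vec\nabla_y\!\cdot(p\bm U)+\vec\nabla_z\!\cdot(p\bm R)]$ with $\bm U,\bm R$ smooth and compactly supported and $\bm R$ antisymmetric. We show that $\bm L\vec Y$ lies in the closure of $\mathcal V$.

Let $\vec g\in L^2(p;\mathbb R^{nD})$ be orthogonal to $\mathcal V$. Because $p$ is smooth and positive, $p\bm U$ and $p\bm R$ are arbitrary test fields. Varying $\bm U$ shows that $\vec g$ does not depend on $\vec y$. Varying $\bm R$ shows that $\partial_{z_j}g_i=\partial_{z_i}g_j$ in the sense of distributions. Hence $\vec g=\vec\nabla\psi(\vec z)$ for some $\psi\in H^1_{\rm loc}(\mathbb R^{nD})$. We claim that
\begin{equation}
\big\langle\vec\nabla\psi(\vec z)\cdot\bm L\vec Y\big\rangle_p=0 .
\label{eq:dual}
\end{equation}

For smooth compactly supported $\psi$, the left-hand side is $\frac d{dt}\langle\psi(\vec z(t))\rangle$ along the smoothed data, and it vanishes. We extend the identity in three steps.
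\begin{enumerate}
\item For compactly supported $\psi\in H^1$, mollify. The gradients converge in $L^2(p)$ because the $\vec z$-marginal of $p$ is bounded, and $\bm L\vec Y\in L^2(p)$.
\item For bounded $\psi$ with $\vec\nabla\psi\in L^2(p)$, multiply by a cutoff $\chi(\vec z/\varrho)$. The term containing the gradient of the cutoff is $O(\varrho^{-1}\|\psi\|_\infty\langle|\bm L\vec Y|\rangle_p)$ and vanishes as $\varrho\to\infty$.
\item For general $\psi$, truncate its values at $\pm N$. The gradients converge in $L^2(p)$ by dominated convergence.
\end{enumerate}
This proves Eq.~\eqref{eq:dual}. So $\bm L\vec Y$ is orthogonal to $\mathcal V^\perp$ and lies in the closure of $\mathcal V$.

Adding $\kappa>0$ changes the memory drift by $\kappa\vec s_z\in L^2(p)$ and adds $2\kappa nD/\gamma$ to $\delta^2$. Both changes vanish as $\kappa\to0$, so $\delta$ can be made arbitrarily small. The drift of each such model is a constant matrix times the score plus a bounded field. It lies in $L^2(p)$, and Eq.~\eqref{eq:slope} applies. This proves the last part of Result~2.

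\section{Derivation of the Correlation Bound}

We prove property (d). Fix real unit vectors $\vec a,\vec a'$, and write
\begin{equation}
\Delta(\tau)=\vec a^{\,T}[\bm C_*(\tau)-\bm C_\sigma(\tau)]\,\vec a'=\int e^{i\omega\tau}\mu(d\omega).
\end{equation}
The total variation measure $|\mu|$ is dominated by the sum of the trace spectral measures of $\vec y_*$ and $\vec y$. These two processes have the same covariance. They also have the same defect, because the defect depends only on the joint law of a signal and its memory. Equation~\eqref{eq:spectral} therefore gives, with $\nu=\omega/\gamma$,
\begin{equation}
\mu(\mathbb R)=0,\qquad
|\mu|(\mathbb R)\le2\langle|\vec y|^2\rangle,\qquad
\int\frac{\nu^2}{\nu^2+n^2}\,|\mu|(d\omega)\le2\varepsilon_{n,\sigma}^2 .
\label{eq:mu}
\end{equation}

\subsection{Reduction to a Periodic Function}

Set $u=e^{-\gamma\tau}=\cos^2(\theta/2)$, and define the odd $2\pi$-periodic function $F(\theta)=\operatorname{sgn}(\theta)\,u\,\Delta$ for $|\theta|\le\pi$. By Eq.~\eqref{eq:GK}, $\int_0^1u^{k-1}\Delta\,du=0$ for $k=1,\dots,n$. Since $\sin(j\theta)/\sin\theta$ is a polynomial $P_{j-1}(u)$ of degree $j-1$,
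\begin{equation}
\int_0^\pi F(\theta)\sin(j\theta)\,d\theta=2\int_0^1uP_{j-1}(u)\,\Delta\,du=0,\qquad 1\le j\le n-1 .
\end{equation}
Thus all Fourier coefficients of $F$ of order less than $n$ vanish.

Because $\mu(\mathbb R)=0$, we can write
\begin{equation}
F=\int g_\nu\,\mu(d\omega),\qquad g_\nu(\theta)=\operatorname{sgn}(\theta)\,(u^{1-i\nu}-u).
\end{equation}
We have $|g_\nu|\le2$. Both $g_\nu$ and $g_\nu'$ vanish at $\theta=0$ and $\theta=\pm\pi$, so $g_\nu$ is a $C^1$ periodic function. With $w=\cos(\theta/2)$ and $\beta=2-2i\nu$,
\begin{equation}
\frac{d^2}{d\theta^2}w^\beta=\frac{w^{\beta-2}}4\big[\beta(\beta-1)(1-w^2)-\beta w^2\big].
\end{equation}
Since $|w^{\beta-2}|=1$ and $1\le|\beta-1|\le|\beta|$, the modulus of this expression is at most $|\beta|^2/4=1+\nu^2$. Also $|d^2u/d\theta^2|\le\frac12$. Hence $|g_\nu''|\le\frac32+\nu^2$ almost everywhere.

\subsection{A Jackson-Type Estimate}

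Let $J$ be the Fej\'er--Korovkin kernel of degree $n-1$~\cite{Korovkin}. It is an even nonnegative trigonometric polynomial on $[-\pi,\pi]$ with $\int J=1$ and $\int J(t)\cos t\,dt=\cos\frac\pi{n+1}$. Using $|t|\le\pi|\sin(t/2)|$, we find
\begin{equation}
\int t^2J(t)\,dt\le\pi^2\sin^2\frac{\pi}{2(n+1)}\le\frac{\pi^4}{4n^2}.
\end{equation}
Taylor's formula and the evenness of $J$ give
\begin{equation}
|g_\nu-J*g_\nu|\le\min\Big\{4,\ \frac{\pi^4}{8n^2}\big(\tfrac32+\nu^2\big)\Big\}
\le\frac{18.3}{n^2}+16.2\,\frac{\nu^2}{\nu^2+n^2}.
\end{equation}
In the last step we used $\pi^4/8<12.2$ and $\min\{a,bt\}\le(a+b)\,t/(1+t)$ for $a,b>0$ and $t\ge0$.

Since $J*F=0$, we have $F=\int(g_\nu-J*g_\nu)\,\mu(d\omega)$. Equation~\eqref{eq:mu} now yields
\begin{equation}
e^{-\gamma\tau}|\Delta(\tau)|\le36.6\,\frac{\langle|\vec y|^2\rangle}{n^2}+32.4\,\varepsilon_{n,\sigma}^2 .
\end{equation}
Taking the supremum over $\vec a$ and $\vec a'$ proves Eq.~\eqref{eq:corr}.

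\section{Derivation of the Lower Bound}

\subsection{Two Signals That the Filter Cannot Distinguish}

The construction uses the classical sign alternation of Chebyshev systems~\cite{KS}. Let the filter be $\dot{\vec m}=\bm B'x-\bm A'\vec m$, where $\bm A'$ is a real $n\times n$ matrix whose eigenvalues have positive real part. The transfer functions from $x$ to the entries of $(x,\vec m)$ are real polynomials in $i\omega$ of degree at most $n$, divided by $\det(\bm A'+i\omega)$. Consider an input with correlation function $\cos\omega t$. Each entry of the covariance matrix of $(x,\vec m)$ then has the form
\begin{equation}
\frac{P(\omega^2)}{Q(\omega^2)},\qquad Q(\omega^2)=|\det(\bm A'+i\omega)|^2>0,
\end{equation}
where $P$ is a polynomial of degree at most $n$.

Take the $n+2$ frequencies $\omega_j=j\pi/\tau$, $j=1,\dots,n+2$, and the weights
\begin{equation}
w_j=c\,\frac{Q(\omega_j^2)}{\prod_{k\ne j}(\omega_j^2-\omega_k^2)},\qquad c>0 .
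\end{equation}
A divided difference on $n+2$ nodes annihilates polynomials of degree at most $n$. Therefore
\begin{equation}
\sum_jw_j\,\frac{P(\omega_j^2)}{Q(\omega_j^2)}=0
\label{eq:annihilate}
\end{equation}
for every such $P$. The signs of the $w_j$ alternate, and the choice $P=Q$ shows that the even and odd indices carry the same total absolute weight. We choose $c$ so that this total is $V$.

Let $x_\pm$ be the centered stationary Gaussian signals with
\begin{equation}
C_+(t)=\sum_{j\ \rm even}|w_j|\cos\omega_jt,\qquad
C_-(t)=\sum_{j\ \rm odd}|w_j|\cos\omega_jt .
\end{equation}
By Eq.~\eqref{eq:annihilate} they give the same covariance of $(x,\vec m)$, and hence the same Gaussian law. Both signals are differentiable, so the zero-lag slope of the correlation matrix of $(x,\vec m)$ is antisymmetric. Its memory rows are fixed by the covariance through the filter equation. The remaining entries follow by antisymmetry, so the two slopes agree.

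The inequality $1-\cos\theta\le2^{1-\alpha}|\theta|^\alpha$ gives
\begin{equation}
\avg{|x_\pm(t)-x_\pm(0)|^2}\le2V\,2^{1-\alpha}(\omega_{n+2}|t|)^\alpha=2\Lambda|t|^\alpha ,
\end{equation}
so both signals satisfy Eq.~\eqref{eq:class}.

\subsection{Separation of Their Statistics}

By construction, $x_\pm(t+\tau)=\pm x_\pm(t)$ almost surely. In particular, $C_\pm(\tau)=\pm V$.

Take any coupling of the two histories, and let $d=h_+-h_-$. Then $d(s)^2+d(s+\tau)^2=2h_+(s)^2+2h_-(s)^2$, which has mean $4V$. Integrating against $\gamma e^{-\gamma s}ds$ gives
\begin{equation}
(1+e^{\gamma\tau})\avg{\|d\|_{\mathcal H}^2}\ge4V .
\end{equation}
For $\tau=1/\gamma$ we obtain $\dist(x_+,x_-)^2\ge4V/(1+e)>V$. This completes the proof of Result~3.

The ratio of the upper bound $2[\Gamma(1+\alpha)\Lambda(n\gamma)^{-\alpha}]^{1/2}$ to the lower bound $\sqrt V/2$ is
\begin{equation}
4\big[\Gamma(1+\alpha)\,2^{1-\alpha}\pi^\alpha\big]^{1/2}(1+2/n)^{\alpha/2}.
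\end{equation}
The expression in square brackets is log-convex in $\alpha$ and takes the values $2$ and $\pi^2$ at $\alpha=0$ and $\alpha=2$. The ratio is therefore at most $4\pi(1+2/n)$.

\subsection{Mixing Signals}

The signals $x_\pm$ are periodic, but the lower bound does not rely on a lack of mixing. Replace each $\omega_j$ by $\omega_j-\lambda$, recompute and normalize the weights, and average the resulting spectral measures against a smooth probability density supported in $0<\lambda<\lambda_0$. For small $\lambda_0$ the two Gaussian signals obtained in this way have smooth compactly supported spectral densities, so they are mixing. They still have variance $V$, satisfy Eq.~\eqref{eq:class}, and give the same joint law and slope.

As $\lambda_0\to0$, their correlation functions converge locally uniformly to $C_\pm$. Their covariance operators on $\mathcal H$ converge weakly with constant trace, hence in trace norm, so the Gaussian laws converge in $\dist$. The strict inequality $\dist>\sqrt V$ therefore persists for small $\lambda_0$, and the gap between the two correlations at lag $\tau$ can be made arbitrarily close to $2V$.

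\end{document}
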